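\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\imag}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
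\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Hidden $E_8$ symmetry and blowup identities]{Hidden $E_8$ symmetry and blowup identities for the E-string elliptic genera}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the absence of particles, the zeroth order coefficient of van Diejen's difference operator is built from the first member of a sequence of multiple residues $\E_1,\E_2,\dots$, known as the elliptic genera of E-strings. The source identity for that operator then says that $\E_1$ is invariant under the Weyl group of type $E_8$. We prove that every $\E_k$ has this symmetry, as predicted by Kim, Kim, Lee, Park and Vafa. We also prove the elliptic blowup equations proposed by Gu, Haghighat, Klemm, Sun and Wang, which extend the particle-free source identity to all $k$ and require no balancing condition. Both results follow from an integrality theorem for the generating function of the $\E_k$.
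\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

The van Diejen model \cite{vDi94} is a relativistic Calogero-Moser-Sutherland system of type $BC$ with elliptic coefficients and eight external couplings. Up to gauge transformations, its Hamiltonian is invariant under the Weyl group $W(D_8)$ acting on these couplings. There is also a hidden symmetry. Ruijsenaars showed that the one-variable spectrum is invariant under $W(E_8)$ for couplings in a suitable ball \cite{Rui15}, and related transformations in several variables were found by Atai and Noumi \cite{AN22}. This symmetry comes from kernel function identities. Atai \cite{Ata20} derived the kernel function identities of Cauchy and dual Cauchy type from a single \emph{source identity}, which in the elliptic case needs a balancing condition.

The source identity is already non-trivial when there are no particles. To state this case, let $\ee(x)=\e^{2\pi\imag x}$ and $p=\ee(\tau)$ with $\Im\tau>0$. Let $\eta$ be the Dedekind function and $\theta_1,\dots,\theta_4$ the Jacobi theta functions for the lattice $\Z+\Z\tau$.\footnote{We suppress the dependence on $\tau$. Fractional powers of $p$, and of the other exponentiated variables, are defined through the additive variables. A sign $\pm$ in an argument means that the product over both signs is taken.} For $m=(m_1,\dots,m_8)\in\C^8$ put
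\begin{equation}\label{eq_Theta}
\Theta(m)=\frac12\sum_{\nu=1}^4\prod_{l=1}^8\theta_\nu(m_l)=\sum_{\lambda\in E_8}p^{\lambda\cdot\lambda/2}\,\ee(\lambda\cdot m),
\end{equation}
where $E_8$ is the lattice spanned by $D_8$ and $\alpha_0=(\frac12,\dots,\frac12)$. In the notation of \cite{Ata20}, with real period $1$, take $m_l=-\imag g_{l-1}\beta$, $\ep_1=\imag\beta$ and $\ep_2=\imag\lambda\beta$. The zeroth order coefficient of the operator is a sum over the four half-periods, and the particle-free source identity becomes
\begin{equation}\label{eq_source}
\Theta(m+\ep_1\alpha_0)=\Theta(m+\ep_2\alpha_0)\qquad\text{if}\quad \alpha_0\cdot m+\ep_1+\ep_2=0 .
\end{equation}
The reflection in $\alpha_0$ exchanges the two arguments. Thus \eqref{eq_source} is exactly the invariance under the reflection that enlarges $W(D_8)$ to $W(E_8)$.

The function $\Theta$ is the first member of an infinite sequence. The van Diejen operator appears in the six-dimensional E-string theory \cite{NR18,CHKSW21}, whose partition function is the generating series of the \emph{elliptic genera of $k$ E-strings}. Kim, Kim, Lee, Park and Vafa \cite{KKLPV17} gave a formula for these as sums of multiple residues attached to the group $O(k)$. This formula is the subject of the present paper. It is built from
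\begin{equation}\label{eq_theta}
\vt(x)=\frac{\theta_1(x)}{\imag\eta}=p^{1/12}\,\ee(-x/2)\prod_{j\ge0}\bigl(1-p^j\ee(x)\bigr)\bigl(1-p^{j+1}\ee(-x)\bigr),
\end{equation}
the half-periods $(\omega_1,\omega_2,\omega_3,\omega_4)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$, and
\begin{gather*}
S(x)=\frac{\vt(x)\,\vt(x+\ep_1+\ep_2)}{\vt(x+\ep_1)\,\vt(x+\ep_2)},\\
w(x)=\frac{\prod_{l=1}^8\vt(x+m_l)}{\vt(2x+\ep_1)\,\vt(2x+\ep_2)},\qquad
w_\nu=\frac{\prod_{l=1}^8\theta_\nu(m_l)}{\eta^8\,\vt(\ep_1)\,\vt(\ep_2)} .
\end{gather*}
For $A\subseteq\{1,2,3,4\}$ and $r\ge0$, define the elliptic function of $u=(u_1,\dots,u_r)$
\begin{multline}\label{eq_F}
F_{A,r}(u)=\Bigl(\frac{\vt(\ep_1+\ep_2)}{\vt(\ep_1)\vt(\ep_2)}\Bigr)^{r}\prod_{i=1}^r w(\pm u_i)\prod_{i<j}S(\pm u_i\pm u_j)\\
\cdot\prod_{i=1}^r\prod_{\nu\in A}S(\omega_\nu\pm u_i)\prod_{\substack{\nu,\nu'\in A\\ \nu<\nu'}}S(\omega_\nu+\omega_{\nu'})\prod_{\nu\in A}w_\nu .
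\end{multline}
The elliptic genus of $k$ E-strings is
\begin{equation}\label{eq_E}
\E_k(m;\ep_1,\ep_2)=\sum_{|A|+2r=k}\frac{\vt'(0)^r}{2^{|A|+r}\,r!}\sum_{u^*\in(\C/(\Z+\Z\tau))^r}\JK_{u^*}F_{A,r}(u)\,du ,
\end{equation}
where $\JK$ is the Jeffrey-Kirwan residue, recalled in Section~\ref{sec_JK}. In particular,
\begin{equation}\label{eq_E1}
\E_0=1,\qquad \E_1=\frac{\Theta(m)}{\eta^8\,\vt(\ep_1)\,\vt(\ep_2)} .
\end{equation}

Each term in \eqref{eq_E} is invariant under $W(D_8)$. It was predicted in \cite{KKLPV17}, and tested there for small $k$, that the sum is invariant under $W(E_8)$. Our first result confirms this.

\begin{theorem}\label{thm_E8}
For every $k\ge1$ and every $\sigma\in W(E_8)$,
$$
\E_k(\sigma m;\ep_1,\ep_2)=\E_k(m;\ep_1,\ep_2).
$$
\end{theorem}
\noindent(See Section~\ref{sec_proof_E8} for the proof.)

The second result is a family of bilinear identities. They were proposed, and checked at low orders, by Gu, Haghighat, Klemm, Sun and Wang \cite{GHKSW20}, who call them the unity ($\alpha\neq0$) and vanishing ($\alpha=0$) \emph{elliptic blowup equations}.

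\begin{theorem}\label{thm_blowup}
Let $\alpha$ be a root of $E_8$ or zero, and put $x_\alpha=\alpha\cdot m+\frac12(\alpha\cdot\alpha)(\ep_1+\ep_2)$. Then, for every $k\ge0$,
\begin{multline}\label{eq_blowup}
\sum_{k_1+k_2=k}\vt(x_\alpha-k_1\ep_1-k_2\ep_2)\,\E_{k_1}(m+\ep_1\alpha;\ep_1,\ep_2-\ep_1)\\
\cdot\E_{k_2}(m+\ep_2\alpha;\ep_1-\ep_2,\ep_2)=\vt(x_\alpha)\,\E_k(m;\ep_1,\ep_2).
\end{multline}
\end{theorem}
\noindent(See Section~\ref{sec_proof_blowup} for the proof.)

The balancing condition in \eqref{eq_source} is $x_{\alpha_0}=0$. Under it, the case $k=1$, $\alpha=\alpha_0$ of \eqref{eq_blowup} reduces to \eqref{eq_source}.

Both theorems rest on a structural result. Let $q_i=\ee(\ep_i)$ and $a_l=\ee(m_l)$, and let $Q$ be a formal variable. Let $\psi_n$ be the operation that raises $Q,p,q_i,a_l$, and their fractional powers, to the $n$-th power. The plethystic exponential is $\Exp[f]=\exp\sum_{n\ge1}\psi_n(f)/n$, and $\Log$ is its inverse.

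\begin{theorem}\label{thm_integrality}
Expand each $\E_k$ in powers of $p$. There are Laurent series $f_k$ in $p^{1/2}$, with coefficients in $\Z[q_1^{\pm1/2},q_2^{\pm1/2},a_1^{\pm1/2},\dots,a_8^{\pm1/2}]$, such that
\begin{equation}\label{eq_integrality}
\cZ:=\sum_{k\ge0}Q^k\,\E_k=\Exp\Bigl[\frac{\sum_{k\ge1}Q^kf_k}{(1-q_1)(1-q_2)}\Bigr].
\end{equation}
\end{theorem}
\noindent(See Section~\ref{sec_proof_integrality} for the proof.)

Manifestly $E_8$-invariant expressions for two and three E-strings were studied in \cite{HLV14,CHS15}. We know of no earlier proof, valid for all $k$, of any of the three theorems. In the physics literature, an expansion of the form \eqref{eq_integrality} is assumed on the grounds of the relation to refined topological strings. Duan, Gu and Kashani-Poor \cite{DGK19}, building on \cite{GHKK17}, observed that such an expansion, together with modularity and a negative index, fixes the polar parts of the elliptic genera and hence the genera themselves. We use that idea. The main work here is to derive \eqref{eq_integrality} from the residue formula \eqref{eq_E}. For this we rewrite the residues as an alternating sum of integrals over compact groups, and apply Okounkov's factorization lemma. Combining factorization with a rigidity argument is modelled on his proof of Nekrasov's formula \cite{Oko17}.

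Section~\ref{sec_prelim} collects what we need about the residues, their transformation laws and the factorization lemma. The theorems are proved in Section~\ref{sec_proofs}. Section~\ref{sec_special} gives special cases and consequences, and Section~\ref{sec_final} discusses what remains open.

\section{On the residues and the factorization lemma}\label{sec_prelim}

\subsection{Jeffrey-Kirwan residues}\label{sec_JK}
Let $\rho_1,\dots,\rho_s$ be real linear forms on $\C^r$ that lie in an open half-space. Let $\xi$ be a real linear form that is not in the span of fewer than $r$ of them. The Jeffrey-Kirwan residue \cite{BV99,BEHT15} is a linear functional on germs $\phi(u)\,du/\prod_j\rho_j(u)^{n_j}$ with $\phi$ holomorphic at $0$. It depends on a finite jet of $\phi$ and has the following properties.
\begin{itemize}
\item It vanishes if the forms in the denominator do not span.
\item Suppose these forms are a basis $\rho_1,\dots,\rho_r$. Then it vanishes if $\xi\notin\Cone(\rho_1,\dots,\rho_r)$. Otherwise it equals $|\det(\rho_1,\dots,\rho_r)|^{-1}$ times the coefficient of $(\rho_1\cdots\rho_r)^{-1}$ in the Laurent expansion of $\phi/\prod_j\rho_j^{n_j}$.
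\end{itemize}

The $u$-dependent denominators in \eqref{eq_F} are of the form $\vt(\rho(u)+\ep_i+\omega)$, where $\omega$ is a half-period and $\rho$ is one of $\pm u_j\pm u_{j'}$, $\pm2u_j$, $\pm u_j$. We call $\rho$ the \emph{charge} of the corresponding poles. Call the parameters \emph{generic} if $1,\tau,\ep_1,\ep_2$ are linearly independent over $\Q$. A point where $r$ independent polar hyperplanes meet has the form
\begin{equation}\label{eq_points}
u^*=\zeta+\ep_1b_1+\ep_2b_2,\qquad \zeta\in(\Q+\Q\tau)^r,\quad b_1,b_2\in\Q^r .
\end{equation}
For generic parameters, every charge through $u^*$ satisfies $\rho(b_1+b_2)=-1$. These charges therefore lie in an open half-space, and $\JK_{u^*}$ is defined. For each $r$ we fix a form $\xi$ that is not in the span of fewer than $r$ charges. Lemma~\ref{lemma_key} shows that \eqref{eq_E} does not depend on this choice. For $r=0$ the residue is the value of the function.

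\subsection{Transformation laws}
Write $X=(m,\ep_1,\ep_2)$. Call a meromorphic function $f(\tau,X)$ \emph{admissible} if it becomes holomorphic for $\Im\tau>0$, $X\in\C^{10}$, after multiplication by finitely many factors $\vt(c_1\ep_1+c_2\ep_2)$ with $(c_1,c_2)\in\Z^2\setminus\{0\}$.

For a quadratic form $\cI$, with bilinear form $\cI(\cdot,\cdot)$, and an integer $\kappa$, consider the laws
\begin{align}
f(\tau,X+\ell\tau+\ell')&=(-1)^{\cI(\ell)+\cI(\ell')}\,\e^{-\pi\imag(\cI(\ell)\tau+2\cI(\ell,X))}f(\tau,X),\label{eq_elliptic}\\
f\Bigl(\gamma\tau,\frac{X}{c\tau+d}\Bigr)&=v(\gamma)^\kappa\,\e^{\pi\imag c\,\cI(X)/(c\tau+d)}f(\tau,X).\label{eq_modular}
\end{align}
Here $\gamma\in SL_2(\Z)$ has bottom row $(c,d)$, and $v$ is the multiplier of $\eta^2$. The function $\vt(x)$ satisfies these laws with $\cI=x^2$ and $\kappa=1$. In a product, the forms $\cI$ and the integers $\kappa$ add.

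\begin{lemma}\label{lemma_laws}
The sum \eqref{eq_E} extends from generic parameters to an admissible function, symmetric in $\ep_1,\ep_2$. It satisfies \eqref{eq_modular}, and \eqref{eq_elliptic} for $\ell,\ell'\in D_8\oplus\Z^2$, with $\kappa=6k$ and
\begin{equation}\label{eq_index}
\cI=\cI_k:=k\,(m\cdot m-\ep_1^2-\ep_2^2)+k(k-1)\ep_1\ep_2 .
\end{equation}
\end{lemma}

\begin{proof}
The finite list of data \eqref{eq_points}, and the hyperplanes through each point, are the same for all generic parameters. Each residue is therefore a holomorphic function divided by finitely many factors $\vt(\zeta'+c_1\ep_1+c_2\ep_2)$ that do not vanish identically, with $\zeta'\in\Q+\Q\tau$ and $c_i\in\Q$. Such a factor is either a function of $\tau$ without zeros, or a divisor of $\vt(Nc_1\ep_1+Nc_2\ep_2)$ for a suitable integer $N$. This proves admissibility. The symmetry is clear.

Next, the factors of $\vt'(0)^rF_{A,r}\,du$ obey the two laws with forms that do not involve $u$. There are $\binom k2$ factors equal to some $S(\cdot)$ or to $\vt'(0)\,du_i\,\vt(\ep_1+\ep_2)/\vt(\ep_1)\vt(\ep_2)$. Each has $\cI=2\ep_1\ep_2$ and $\kappa=0$. Each $w_\nu$ has $\cI=m\cdot m-\ep_1^2-\ep_2^2$ and $\kappa=6$, and each product $w(\pm u_i)$ has twice these.

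A lattice translation of $X$ does not move the poles in $u$. A modular transformation rescales $u$, and it permutes the $\omega_\nu$ and the $w_\nu$ in the same way, because the roots of unity in the transformation of the $\theta_\nu$ occur to the eighth power. Neither operation changes the charges, so the laws pass to \eqref{eq_E}.
\end{proof}

An admissible function $f$ that satisfies \eqref{eq_modular} is periodic in $\tau$. Let $P_0$ be the product of the functions $\sin\pi(c_1\ep_1+c_2\ep_2)$ corresponding to its denominator. For bounded $X$ and large $\Im\tau$, the function $P_0f$ is holomorphic. So $f$ has a Fourier expansion in fractional powers of $p$, whose coefficients become entire in $X$ when multiplied by $P_0$. This is the expansion meant in Theorem~\ref{thm_integrality}.

Let $\ell_1\in\C^{10}$ be the unit vector in the direction of $\ep_1$.

\begin{lemma}\label{lemma_rigidity}
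Let $f$ be admissible and satisfy \eqref{eq_modular}. If all its Fourier coefficients are entire, then $f$ is holomorphic. Suppose moreover that \eqref{eq_elliptic} holds for $\ell,\ell'\in\Z\ell_1$, and that either $\cI(\ell_1)<0$, or $\cI(\ell_1)=0$ and $\cI(\ell_1,X)\not\equiv0$. Then $f=0$.
\end{lemma}

\begin{proof}
Every term in the locally uniformly convergent Fourier series of $P_0f$ is divisible by $P_0$, and hence so is the sum. Thus $f$ has no pole along any hypersurface $c_1\ep_1+c_2\ep_2=j$ with $j\in\Z$.

Any polar hypersurface of $f$ has the form $c_1\ep_1+c_2\ep_2=j(c\tau+d)$ with $j\in\Z$ and $c,d$ coprime. By \eqref{eq_modular} it can be moved to one of the previous kind. So $f$ has no poles.

As a function of $\ep_1$, $f$ is now a holomorphic section of a line bundle of degree $\cI(\ell_1)$ on an elliptic curve. Either this degree is negative, or it is zero and the bundle is non-trivial for generic values of the other variables. In both cases $f=0$.
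\end{proof}

\subsection{The factorization lemma}
Let $\C^{(n)}=\C^n/\mathfrak S_n$ be the space of effective divisors of degree $n$ on the line. Let a torus act on the line so that the coordinate has weight $q_1$. Consider equivariant $\Z/2$-graded coherent sheaves $\cF_n$ on $\C^{(n)}$, with $\cF_0=\C$.

The sequence $(\cF_n)$ is \emph{factorizable} if, over the open set of pairs of disjoint divisors in $\C^{(n')}\times\C^{(n'')}$, the pullback of $\cF_{n'+n''}$ is identified with $\cF_{n'}\boxtimes\cF_{n''}$. These identifications are required to be associative, and commutative with the usual sign rule. We use the following case of \cite[Lemma~5.3.4]{Oko17}.

\begin{lemma}[Okounkov]\label{lemma_Okounkov}
For a factorizable sequence there are classes $\mathcal G_n$ in the equivariant $K$-theory of the line such that
$$
\sum_{n\ge0}z^n\chi(\cF_n)=\Exp\Bigl[\sum_{n\ge1}z^n\chi(\mathcal G_n)\Bigr].
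$$
In particular, each $(1-q_1)\chi(\mathcal G_n)$ is a Laurent polynomial in $q_1$.
\end{lemma}

Our sheaves will carry further gradings, recorded by $Q,p,q_2,a_l$. They will be coherent in each degree, and only finitely many graded pieces will contribute to any given coefficient. The lemma then applies degree by degree.

\section{Proof of main results}\label{sec_proofs}

We begin with a formula that trades the residues for integrals over real tori. Consider the hyperplanes $y_i\pm y_j\in\Z$ and $2y_i\in\Z$ in $\R^r$. They cut $\R^r$ into relatively open simplices, which we call faces. Choose a point $y_C$ in each face $C$, compatibly with translations by $\Z^r$.

\begin{lemma}\label{lemma_key}
Let the parameters be generic, and let the ratios $\Im\ep_i/\Im\tau$ be positive and small enough. Then $F=F_{A,r}$ satisfies
\begin{equation}\label{eq_key}
(-2\pi\imag)^r\sum_{u^*}\JK_{u^*}F\,du=\sum_{C\bmod\Z^r}(-1)^{\dim C}I(C),
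\end{equation}
where $I(C)=\int_{[0,1]^r}F(x+\tau y_C)\,dx$.
\end{lemma}

Formulas that relate constant terms to Jeffrey-Kirwan residues are well known in the trigonometric setting; see for instance \cite{SV03}. We give a direct proof of the version needed here.

\begin{proof}[Proof of Lemma~\ref{lemma_key}]
Write $u=x+\tau y$ with $x,y\in\R^r$. In terms of $y$, each pole of $F$ lies close to one of the hyperplanes but misses the points $y_C$, and each $u^*$ lies close to a vertex. The form $\xi$ is non-constant on every edge, so each face has a unique vertex at which $\xi$ is largest. Fix a vertex $y_0$, and let $\mathcal C$ be the set of faces with highest vertex $y_0$. It suffices to show that
\begin{equation}\label{eq_local}
\sum_{C\in\mathcal C}(-1)^{\dim C}I(C)=(-2\pi\imag)^r\sum_{u^*\text{ near }y_0}\JK_{u^*}F\,du .
\end{equation}

Put $z_i=\ee(u_i-\tau y_{0,i})$. Take a convex neighbourhood of $y_0$ that contains $y_C$ for all faces adjacent to $y_0$, and is relatively compact in their union. Over it,
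$$
F=\frac{\phi(z)}{\prod_jg_j^{n_j}},\qquad g_j=1-c_jz^{\rho_j},
$$
where $\phi$ is holomorphic, the $\rho_j$ are charges, and $c_j\in\{\pm q_1,\pm q_2\}$. On the torus $y=y_C$ we have $|c_jz^{\rho_j}|<1$ if $\rho_j\ge0$ on $C-y_0$, and $|c_jz^{\rho_j}|>1$ otherwise.

Both sides of \eqref{eq_local} are linear and continuous in $\phi$, so we may assume that $\phi$ is a Laurent polynomial. If the $\rho_j$ are linearly dependent, then the $g_j^{n_j}$ satisfy a polynomial relation. Dividing this relation by one of its monomials of least degree lets us write $F$ as a sum of fractions, each of which lacks at least one $g_j$ in its denominator. (This is the decomposition of Le\u{\i}nartas \cite{Lei78}.) We may therefore assume that the charges $\rho_1,\dots,\rho_s$ in the denominator are linearly independent. The integral $I(C)$ then depends only on the set $J(C)$ of those $j$ with $\rho_j<0$ on $C-y_0$. Denote it by $I_{J(C)}$.

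Let $K\subseteq\{1,\dots,s\}$, and let $\Pi$ be the cone $\{\rho_j\ge0\text{ for }j\in K\}$. The faces $C\in\mathcal C\setminus\{y_0\}$ with $C-y_0\subseteq\Pi$ form a subcomplex of the link of $y_0$. This subcomplex is a deformation retract of the set of rays in $\Pi\cap\{\xi<0\}$. That set is contractible or empty, and it is empty exactly when $\xi\in\Cone(\rho_j:j\in K)$. Hence
$$
\sum_{C\in\mathcal C,\ J(C)\cap K=\emptyset}(-1)^{\dim C}=
\begin{cases}1&\text{if }\xi\in\Cone(\rho_j:j\in K),\\0&\text{otherwise.}\end{cases}
$$
By the choice of $\xi$, the first case requires $|K|=s=r$.

By inclusion-exclusion, the left side of \eqref{eq_local} vanishes unless $s=r$ and $\xi\in\Cone(\rho_1,\dots,\rho_r)$, and so does the right side. In the remaining case the left side is $\sum_J(-1)^{|J|}I_J$. The variables $c_jz^{\rho_j}$ define a covering of degree $|\det(\rho_1,\dots,\rho_r)|$. In these variables the sum is an integral over a product of boundaries of annuli. Cauchy's theorem in each variable turns it into the right side of \eqref{eq_local}.
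\end{proof}

We now interpret the integrals in \eqref{eq_key}. Fix $L\ge0$ and rational numbers $0<h_1<\dots<h_L<\frac12$. For $\bn=(n_0,n_1,\dots,n_L,n_\infty)\in\Z_{\ge0}^{L+2}$ let
$$
G=O(n_0)\times U(n_1)\times\dots\times U(n_L)\times O(n_\infty),
$$
with defining representations $V_0,U_1,\dots,U_L,V_\infty$. Put
$$
\V=V_0+\sum_{i=1}^L\bigl(p^{h_i}U_i+p^{-h_i}U_i^*\bigr)+p^{1/2}V_\infty,\qquad k(\bn)=n_0+2\sum_{i=1}^Ln_i+n_\infty .
$$
We shall also need the representations
$$
\fg=\Lambda^2V_0+\sum_iU_i\otimes U_i^*+\Lambda^2V_\infty,\qquad \fp=S^2V_0+\sum_iU_i\otimes U_i^*+S^2V_\infty .
$$
The first is the adjoint representation.

Let $\ee(v_1),\dots,\ee(v_{k(\bn)})$ be the eigenvalues of $g\in G$ on $\V$, including the powers of $p$. With $M=\sum_lm_l-2\ep_1-2\ep_2$, define
\begin{equation}\label{eq_Phi}
\Phi_{\bn}(g)=\e^{\pi\imag n_\infty M}\,\frac{\prod_aw(v_a)\prod_{a<b}S(v_a+v_b)}{\det_{\fg}(1-g)},\qquad J_{\bn}=\int_G\Phi_{\bn}(g)\,dg .
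\end{equation}
Here each factor $1-\ee(x)$ of the determinant is cancelled against the corresponding factor $S(x)$, and $dg$ is the Haar probability measure. We take $\Im\ep_i>0$ fixed and $\Im\tau$ large.

\begin{lemma}\label{lemma_group}
The integral $J_{\bn}$ does not depend on the $h_i$, and it is unchanged if unitary factors with $n_i=0$ are deleted. Moreover,
\begin{equation}\label{eq_group}
\E_k=\sum_{L\ge0}(-1)^L\sum_{\substack{k(\bn)=k\\ n_1,\dots,n_L\ge1}}J_{\bn}.
\end{equation}
\end{lemma}

\begin{proof}
The first statement follows from Cauchy's theorem and the definition. For the second we use Lemma~\ref{lemma_key}.

The function $F_{A,r}$ is invariant under signed permutations. These, together with translations, have the simplex $0\le y_1\le\dots\le y_r\le\frac12$ as a fundamental domain. A face of this simplex has $r_0$ coordinates equal to $0$, groups of $n_1,\dots,n_L\ge1$ coordinates at distinct intermediate values, and $r_\infty$ coordinates equal to $\frac12$. Its dimension is $L$, and its stabilizer has order $2^{r_0}r_0!\,n_1!\cdots n_L!\,2^{r_\infty}r_\infty!$. Put $n_0=2r_0+|A\cap\{1,2\}|$ and $n_\infty=2r_\infty+|A\cap\{3,4\}|$.

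Weyl's integration formula for $O(n)$ reads
$$
\int_{O(n)}\phi\,dg=\sum_{\substack{B\subseteq\{1,-1\}\\ |B|+2s=n}}\frac1{2^{|B|+s}s!}\int_{[0,1]^s}\phi(g)\,{\det}'_{\Lambda^2}(1-g)\,dx .
$$
Here $g$ has the eigenvalues $\ee(x_i)$, $\ee(-x_i)$ and those in $B$, and the prime omits the $s$ trivial weights $\ee(x_i)\ee(-x_i)$. Apply this formula, and the usual one for $U(n)$, to \eqref{eq_Phi}. The numerical factors agree with those obtained from \eqref{eq_E} and \eqref{eq_key}.

The integrands agree as well. First, $\vt'(0)=-2\pi\imag\eta^2$, and each omitted weight contributes
$$
\lim_{x\to0}\frac{S(x)}{1-\ee(x)}=\eta^2\frac{\vt(\ep_1+\ep_2)}{\vt(\ep_1)\vt(\ep_2)} .
$$
Second, $S$ is elliptic and $w(\omega_\nu)=w_\nu$ for $\nu=1,2$. Finally,
\begin{equation}\label{eq_wtilde}
\tilde w(x):=\e^{\pi\imag M}w\bigl(x+\tfrac\tau2\bigr)=\frac{\prod_l\theta_4(x+m_l)}{\eta^8\,\vt(2x+\ep_1)\,\vt(2x+\ep_2)}
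\end{equation}
satisfies $\tilde w(0)=w_4$, $\tilde w(\frac12)=w_3$ and $\tilde w(x)\tilde w(-x)=w(x+\frac\tau2)w(-x-\frac\tau2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_integrality}}\label{sec_proof_integrality}

\begin{proof}
For $L\ge0$ let
$$
\cZ^{[L]}=\sum_{\bn\in\Z_{\ge0}^{L+2}}Q^{k(\bn)}J_{\bn},
$$
where empty unitary factors are now allowed. We first prove the theorem with $\cZ^{[L]}$ in place of $\cZ$.

\emph{Step 1: expansion in $p$.} For a monomial $\mu$ of degree $h\in\Q$ in $p$, put
$$
\langle\mu\rangle=\sum_{j\in\Z,\ j+h\ge0}p^j\mu+\sum_{j\in\Z,\ j+h<0}p^{-j}\mu^{-1},
$$
and extend this additively. Then $\langle p\mu\rangle=\langle\mu\rangle$, and $\langle\mu^{-1}\rangle=\langle\mu\rangle$ if $h\notin\Z$.

By \eqref{eq_theta}, $\vt(x)=p^{1/12}\mu^{-1/2}\Exp[-\langle\mu\rangle]$ when $\mu=\ee(x)$ and $0\le h<1$. The monomial prefactors cancel in $S(x)$, and since $S$ is elliptic they cancel for every $h$. Using \eqref{eq_wtilde} for the eigenvalues on $V_\infty$, we obtain
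\begin{multline}\label{eq_expansion}
\Phi_{\bn}=\cL\cdot\Exp\Bigl[\fg+\bigl(\langle q_1S^2\V\rangle-\langle\Lambda^2\V\rangle\bigr)\\
+\bigl(\langle q_2S^2\V\rangle-\langle q_1q_2\Lambda^2\V\rangle\bigr)-\sum_{l}\langle a_l\V\rangle\Bigr],
\end{multline}
with
\begin{equation}\label{eq_L}
\cL=\Bigl(\frac{pq_1q_2}{a_1\cdots a_8}\Bigr)^{n_0/2}\Bigl(\frac{q_1q_2}{p}\Bigr)^{n_\infty/2}\prod_{i=1}^Lp^{(1-4h_i)n_i}(\det U_i)^{-4}.
\end{equation}
We have used that $(\det V_0)^2=(\det V_\infty)^2=1$. The part of the exponent in \eqref{eq_expansion} of degree zero in $p$ is
\begin{equation}\label{eq_degree_zero}
(q_1+q_2)\fp-q_1q_2\fg-\sum_la_lV_0 ,
\end{equation}
and all other terms have positive degree. The expansion converges uniformly on $G$ for small $p$, so it may be integrated termwise. From now on $G$ also denotes its complexification.

\emph{Step 2: denominators.} By \eqref{eq_degree_zero}, each coefficient of $J_{\bn}$ with respect to $p$ is a finite combination, with Laurent polynomial coefficients, of integrals
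$$
\int_G\Exp\bigl[(q_1+q_2)\fp-q_1q_2\fg\bigr]\,\chi_R\,dg,
$$
where $\chi_R$ is the character of a finite-dimensional representation $R$. Such an integral is the bigraded Euler characteristic of $(\C[\fp\oplus\fp]\otimes\Lambda^\bullet\fg\otimes R)^G$. We give this space the Koszul differential of the commutator map $\fp\oplus\fp\to\fg$, $(B_1,B_2)\mapsto[B_1,B_2]$.

Its homology is a finitely generated module over the ring of invariants of the commuting scheme. That ring is generated by the traces of words in $B_1,B_2$, taken in each factor of $G$ \cite{Pro76}. All these traces vanish when $B_1$ and $B_2$ commute and are nilpotent. The ring is therefore finite over the subring generated by the traces of the powers of $B_1$ and of $B_2$ in each factor.

It follows that every coefficient of $\cZ^{[L]}$ is a rational function whose denominator is a product of factors $1-q_1^j$ and $1-q_2^j$. The same is then true of $\Log\cZ^{[L]}$.

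\emph{Step 3: factorization.} Now expand also in powers of $q_2$. Let $Y,Y'$ run over $V_0,U_i,U_i^*,V_\infty$. The representations $S^2\V$ and $\Lambda^2\V$ consist of the same pieces $Y\otimes Y'$, together with the pieces $S^2Y$ and $\Lambda^2Y$ respectively. Treating the two round brackets in \eqref{eq_expansion} separately, we see that the exponent equals $q_1\fp+\cK$. Here $\cK$ is a sum of terms $\pm\mu K$, where $\mu$ is a monomial in $p,q_1,q_2,a_l$ and $K$ is one of
\begin{equation}\label{eq_types}
Y,\qquad(1-q_1)\,Y\otimes Y',\qquad S^2Y-q_1\Lambda^2Y,\qquad\Lambda^2Y-q_1S^2Y .
\end{equation}
The list of these terms does not depend on $\bn$.

An element $B\in\fp$ is a self-adjoint operator on each of $V_0$ and $V_\infty$, together with an operator on each $U_i$. It acts on $U_i^*$ by the transpose. Give the linear functions on $\fp$ the weight $q_1$. Then the last three expressions in \eqref{eq_types} are the classes of two-term complexes of equivariant bundles on $\fp$, with differential
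$$
B\otimes1-1\otimes B .
$$
Note that this operator maps $S^2Y$ to $\Lambda^2Y$ and conversely. A minus sign in front of $\mu K$ is realized by reversing the parity. In this way $\cK$ becomes a $\Z/2$-graded complex, and $J_{\bn}$ is the Euler characteristic of
\begin{equation}\label{eq_complex}
\bigl(\C[\fp]\otimes\cL\otimes\Sym^\bullet\cK\bigr)^G .
\end{equation}
By \eqref{eq_degree_zero}, each graded piece of $\Sym^\bullet\cK$ with respect to $p$ and $q_2$ has finite rank.

Put $|\bn|=n_0+n_1+\dots+n_L+n_\infty$. The spectrum of $B$ on $V_0\oplus U_1\oplus\dots\oplus U_L\oplus V_\infty$ defines a finite map $\fp/\!/G\to\C^{(|\bn|)}$. Let $\cF_n$ be the direct sum, over $|\bn|=n$, of the cohomology of \eqref{eq_complex} placed in degree $Q^{k(\bn)}$. This is a sheaf on $\C^{(n)}$, coherent in each degree, and $\sum_n\chi(\cF_n)=\cZ^{[L]}$.

We claim that $(\cF_n)$ is factorizable. Suppose that the spectrum of $B$ is split into two disjoint divisors. The generalized eigenspaces give a canonical splitting $Y=Y_1\oplus Y_2$ of each $Y$. For $V_0$ and $V_\infty$ this splitting is orthogonal, because $B$ is self-adjoint. Hence, over the set of disjoint pairs, the pullback of the union of the quotient stacks $[\fp/G]$ with $|\bn|=n'+n''$ is the product of the corresponding unions for $n'$ and $n''$.

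Under this identification, each complex in \eqref{eq_types} is the direct sum of the complexes for the two parts and of cross terms. A cross term has the form $Y_1\otimes Y_2'\to Y_1\otimes Y_2'$, or the same with the indices exchanged. Its differential $B\otimes1-1\otimes B$ is invertible, since the two spectra are disjoint. The symmetric algebra of the cross terms therefore has the structure sheaf as its cohomology.

The line bundle $\cL$ is the tensor product of the corresponding line bundles for the two parts. It involves only even powers of determinants, so exchanging the parts produces no sign. The K\"unneth formula now gives the required isomorphisms. They are associative and commutative because they are induced by direct sum decompositions. This proves the claim.

By Lemma~\ref{lemma_Okounkov}, the coefficients of $(1-q_1)\Log\cZ^{[L]}$ with respect to $Q,p,q_2$ are Laurent polynomials in $q_1^{1/2}$ and the $a_l^{1/2}$, with integer coefficients.

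\emph{Step 4: conclusion.} By Step 2, a coefficient of $(1-q_1)(1-q_2)\Log\cZ^{[L]}$ with respect to $Q$ and $p$ has the form $N/b(q_1)b(q_2)$. Here $N$ is a Laurent polynomial and $b(q)$ is a product of factors $1-q^j$. By Step 3, the expansion of $N/b(q_1)$ in powers of $q_2$ has coefficients that are Laurent polynomials. So $b(q_1)$ divides $N$. Since $J_{\bn}$ is symmetric in $\ep_1,\ep_2$, so does $b(q_2)$. Thus $\cZ^{[L]}$ has the form \eqref{eq_integrality}, with fractional powers of $p$ allowed, for every $L\ge0$.

Finally, by Lemma~\ref{lemma_group} the coefficient of $Q^k$ in $\cZ^{[L]}$ is $\sum_s\binom Lsc_{k,s}$, where $c_{k,s}$ is the sum of the $J_{\bn}$ with $k(\bn)=k$ and exactly $s$ unitary factors, all non-empty. This is a polynomial in $L$. Since $\binom{-1}s=(-1)^s$, its value at $L=-1$ is $\E_k$ by \eqref{eq_group}.

The coefficient of $Q^k$ in $\Log\cZ^{[L]}$ is then also a polynomial in $L$. The value of a polynomial at $-1$ is an integer combination of its values at $0,1,2,\dots$. So $\cZ$ has the form \eqref{eq_integrality} as well. Only powers of $p^{1/2}$ occur, because $\tau\mapsto\tau+1$ multiplies $\E_k$ by $(-1)^k$.
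\end{proof}

\subsection{Proof of Theorem~\ref{thm_E8}}\label{sec_proof_E8}

\begin{proof}
Let $\E_k'(m)=\E_k(\sigma m)$, and let $\cZ'$ be the generating function of the $\E_k'$. The substitution $m\mapsto\sigma m$ commutes with the $\psi_n$. So $\cZ'$ also has the form \eqref{eq_integrality}, where we allow rational powers of the $a_l$. Since $\sigma$ preserves $m\cdot m$, the function $\E'_k$ satisfies \eqref{eq_modular}, and \eqref{eq_elliptic} for $\ell,\ell'\in\Z\ell_1$, with the same $\cI_k$ and $\kappa$ as $\E_k$.

We have $\E_1'=\E_1$ by \eqref{eq_Theta} and \eqref{eq_E1}. Let $k\ge2$, and assume that $\E_j'=\E_j$ for $j<k$. Then $\E_k'-\E_k$ is the coefficient of $Q^k$ in $\Log\cZ'-\Log\cZ$. By Theorem~\ref{thm_integrality}, all Fourier coefficients of
$$
f=\vt(\ep_1)\,\vt(\ep_2)\,(\E_k'-\E_k)
$$
are therefore entire. This function is admissible, and its quadratic form is $\cI=\cI_k+\ep_1^2+\ep_2^2$. Since $\cI(\ell_1)=1-k<0$, Lemma~\ref{lemma_rigidity} gives $f=0$.
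\end{proof}

\subsection{Proof of Theorem~\ref{thm_blowup}}\label{sec_proof_blowup}

\begin{proof}
The group $W(E_8)$ is transitive on the roots. By Theorem~\ref{thm_E8} we may therefore assume that $\alpha=0$ or $\alpha=(1,1,0,\dots,0)\in D_8$.

Let $\Delta_k$ be the left side of \eqref{eq_blowup} minus the right side. It is admissible. A direct calculation with \eqref{eq_index} gives, for $k_1+k_2=k$,
\begin{multline*}
(x_\alpha-k_1\ep_1-k_2\ep_2)^2+\cI_{k_1}(m+\ep_1\alpha,\ep_1,\ep_2-\ep_1)+\cI_{k_2}(m+\ep_2\alpha,\ep_1-\ep_2,\ep_2)\\
=\cI_k+x_\alpha^2+(2-\alpha\cdot\alpha)\,k\,\ep_1\ep_2=:\cI .
\end{multline*}
When $\alpha$ is a root, this is also the form of the right side of \eqref{eq_blowup}. When $\alpha=0$, the right side vanishes. By Lemma~\ref{lemma_laws}, $\Delta_k$ thus satisfies \eqref{eq_modular}, and \eqref{eq_elliptic} for $\ell,\ell'\in\Z\ell_1$, with this $\cI$ and $\kappa=6k+1$.

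For $\alpha=0$ we have $\cI(\ell_1)=-k$. For a root we have $\cI(\ell_1)=1-k$, and $\cI(\ell_1,X)=\alpha\cdot m+\ep_2$ when $k=1$. By Lemma~\ref{lemma_rigidity}, for $k\ge1$ it is therefore enough to show that the Fourier coefficients of $\Delta_k$ are entire.

Put $T=(q_1q_2)^{1/2}Q$. By \eqref{eq_L} and Theorem~\ref{thm_integrality},
$$
\Log\cZ=\frac{g(T,m;q_1,q_2)}{(1-q_1)(1-q_2)} .
$$
Here $g$ is symmetric in $q_1,q_2$. Each of its coefficients with respect to $T$ and $p$ is a Laurent polynomial in $q_1,q_2$, with integer exponents, and in the $\ee(\lambda\cdot m)$ with $\lambda\in\Z^8\cup(\Z+\frac12)^8$. Note that $\lambda\cdot\alpha\in\Z$ for all such $\lambda$.

For $n\in\Z+\frac12$ define
$$
\mathcal R_n=\frac{\cZ(Qq_1^{-n},m+\ep_1\alpha;\ep_1,\ep_2-\ep_1)\,\cZ(Qq_2^{-n},m+\ep_2\alpha;\ep_1-\ep_2,\ep_2)}{\cZ(Q,m;\ep_1,\ep_2)} .
$$
With $j=n+\frac12\in\Z$, we have
\begin{multline*}
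\Log\mathcal R_n=\frac{g(Tq_1^{-j},m+\ep_1\alpha;q_1,q_2/q_1)}{(1-q_1)(1-q_2/q_1)}\\
+\frac{g(Tq_2^{-j},m+\ep_2\alpha;q_1/q_2,q_2)}{(1-q_1/q_2)(1-q_2)}-\frac{g(T,m;q_1,q_2)}{(1-q_1)(1-q_2)} .
\end{multline*}
The pole at $q_1=1$ cancels between the first and third terms, and the pole at $q_2=1$ between the second and third. The pole at $q_1=q_2$ cancels between the first two, by the symmetry of $g$. (Cancellations of this kind are familiar from the theory of blowup equations \cite{NY05,HSW18}.) Hence the coefficients of $\Log\mathcal R_n$ are Laurent polynomials, and so are those of $\mathcal R_n$.

Inserting the series $\vt(x)=\eta^{-1}\sum_{n\in\Z+1/2}(-1)^{n+1/2}p^{n^2/2}\ee(nx)$ in \eqref{eq_blowup} gives
$$
\frac1{\cZ}\sum_{k\ge0}Q^k\Delta_k=\frac1\eta\sum_{n\in\Z+1/2}(-1)^{n+1/2}p^{n^2/2}\,\ee(nx_\alpha)\,(\mathcal R_n-1).
$$
For a fixed power of $Q$, the order of $\mathcal R_n$ in $p$ is bounded below independently of $n$. So every coefficient of the right side is a finite sum of entire functions.

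Clearly $\Delta_0=0$. If $\Delta_j=0$ for $j<k$, then the coefficient of $Q^k$ on the left side is $\Delta_k$. Its Fourier coefficients are thus entire, and $\Delta_k=0$.
\end{proof}

\section{Special cases}\label{sec_special}

For $k=1$ and a root $\alpha$, Theorem~\ref{thm_blowup} is the three-term relation
\begin{multline*}
\vt(x_\alpha-\ep_1)\vt(\ep_2)\,\Theta(m+\ep_1\alpha)-\vt(x_\alpha-\ep_2)\vt(\ep_1)\,\Theta(m+\ep_2\alpha)\\
=\vt(x_\alpha)\vt(\ep_2-\ep_1)\,\Theta(m),
\end{multline*}
which appears in \cite{GHKSW20}. The term on the right is what must be added to \eqref{eq_source} when the balancing condition is dropped. If the balancing condition is kept, we obtain the following extension of \eqref{eq_source}.

\begin{corollary}
If $\alpha_0\cdot m+\ep_1+\ep_2=0$, then for every $k\ge1$
$$
\sum_{k_1+k_2=k}\vt(k_1\ep_1+k_2\ep_2)\,\E_{k_1}(m+\ep_1\alpha_0;\ep_1,\ep_2-\ep_1)\,\E_{k_2}(m+\ep_2\alpha_0;\ep_1-\ep_2,\ep_2)=0 .
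$$
\end{corollary}

For $k=2$ all poles in \eqref{eq_E} are simple, and
\begin{multline*}
\E_2=\frac14\sum_{\nu<\nu'}S(\omega_\nu+\omega_{\nu'})\,w_\nu w_{\nu'}\\
+\frac1{4\eta^{16}\vt(\ep_1)\vt(\ep_2)}\sum_{\nu=1}^4\biggl(\frac{\prod_l\theta_\nu(m_l\pm\frac12\ep_1)}{\vt(2\ep_1)\vt(\ep_2-\ep_1)}+\frac{\prod_l\theta_\nu(m_l\pm\frac12\ep_2)}{\vt(2\ep_2)\vt(\ep_1-\ep_2)}\biggr).
\end{multline*}
The individual terms have poles at $\ep_1=\ep_2$. For larger $k$ they have poles along many other divisors. These all cancel, leaving the denominator used in the ansatz of \cite{GHKK17}.

\begin{corollary}
The function $\E_k\prod_{j=1}^k\vt(j\ep_1)\vt(j\ep_2)$ is holomorphic. As a function of $m$, it is a $W(E_8)$-invariant theta function of level $k$ for the lattice $E_8$.
\end{corollary}

\begin{proof}
Expand the right side of \eqref{eq_integrality}. The denominators in the coefficient of $Q^k$ are products $\prod_i(1-q_1^{n_i})(1-q_2^{n_i})$ with $\sum_in_i\le k$. Each of these divides $\prod_{j=1}^k(1-q_1^j)(1-q_2^j)$. The first part of Lemma~\ref{lemma_rigidity} now gives holomorphy. By Theorem~\ref{thm_E8}, the law \eqref{eq_elliptic} extends from $D_8$ to $E_8$.
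\end{proof}

The proof of Theorem~\ref{thm_E8} uses only general properties of the sequence $\E_k'$. It therefore also gives a characterization of the elliptic genera.

\begin{corollary}\label{cor_unique}
Let $\E_1',\E_2',\dots$ be admissible functions that satisfy \eqref{eq_modular}, and \eqref{eq_elliptic} for $\ell,\ell'\in\Z\ell_1$, with $\cI=\cI_k$ and $\kappa=6k$. Suppose that $1+\sum_{k\ge1}Q^k\E_k'$ has the form \eqref{eq_integrality} and that $\E_1'=\E_1$. Then $\E_k'=\E_k$ for all $k$.
\end{corollary}

Finally, \eqref{eq_integrality} shows that each coefficient of $\log\cZ$ has at most a simple pole at $\ep_2=0$. Together with Theorem~\ref{thm_E8} this gives the following.

\begin{corollary}\label{cor_NS}
The limit $\lim_{\ep_2\to0}\ep_2\log\cZ$ exists as a formal power series in $Q$, and it is invariant under $W(E_8)$.
\end{corollary}

\section{Final remarks}\label{sec_final}

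The results above concern the functions \eqref{eq_E}, which contain no particle coordinates. The limit in Corollary~\ref{cor_NS} is the one in which the van Diejen operator appears as the quantum curve of the E-string \cite{CHKSW21}, and the symmetry of that limit is consistent with the isospectrality found in \cite{Rui15}. We have neither used nor proved this correspondence.

The zeroth order coefficient of the deformed van Diejen operator in \cite{Ata20} has the same form as the $k=1$ sum, with each $w_\nu$ multiplied by a factor for every particle. It is natural to insert such factors in \eqref{eq_F} for general $k$, and to look for versions of \eqref{eq_blowup} that involve them. The obstacle is that the poles in $\ep_1$ then move with the particle coordinates, so that Lemma~\ref{lemma_rigidity} no longer applies.

It is expected that $\cZ$ counts curves on the canonical bundle of a rational elliptic surface \cite{KKLPV17}. Corollary~\ref{cor_unique} reduces this statement to the case $k=1$ together with the integrality, admissibility and transformation laws of the curve counts. We leave these questions open.

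\end{document}
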